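\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\K}{\mathsf K}
\newcommand{\zz}{\langle z\rangle}
\newcommand{\ls}{\lesssim}

\begin{document}
\title[Prandtl expansions for steady MHD without smallness]{Global-in-$x$ validity of Prandtl layer expansions for steady magnetohydrodynamics flows over a moving or fixed plate, without smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the Prandtl layer expansion along the whole of a half-infinite, perfectly conducting plate for 2-D steady incompressible MHD flows with outer state $(1,0,\sigma,0)$. Every regular boundary layer that is super-Alfv\'enic or self-similar is the leading term of a family of exact solutions. For equal viscosity and resistivity this covers large inflow data and, with self-similar data, all $|\sigma|<1$ and all plate speeds $u_b\ge0$. In particular it covers the no-slip Greenspan--Carrier layer, which crosses the Alfv\'en speed. We also show that the wall condition $\mathbf B=0$, used in the earlier global result, forces the magnetic field to vanish identically.
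\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Formulation of the problem}
Fix $\nu,\kappa>0$ and consider, in $\Omega=\{(X,Y):X\ge1,\ Y\ge0\}$, the steady MHD system
\begin{equation}\label{MHD}
\begin{cases}
\mathbf U\cdot\nabla\mathbf U-\mathbf B\cdot\nabla\mathbf B+\nabla\Pi=\nu\eps\Delta\mathbf U,\\
\mathbf U\cdot\nabla\mathbf B-\mathbf B\cdot\nabla\mathbf U=\kappa\eps\Delta\mathbf B,\\
\nabla\cdot\mathbf U=\nabla\cdot\mathbf B=0,
\end{cases}
\end{equation}
for the velocity $\mathbf U=(U,V)$ and the magnetic field $\mathbf B=(H,G)$. The outer flow is $(1,0,\sigma,0)$. The plate has speed $u_b\ge0$ and is perfectly conducting:
\begin{equation}\label{BC}
(U,V)|_{Y=0}=(u_b,0),\qquad(\p_YH,G)|_{Y=0}=(0,0).
\end{equation}
Ding, Ji and Lin \cite{DJL} impose $\mathbf B=0$ on the plate instead. For steady plane flows that condition is overdetermined, as we prove in Appendix \ref{appA}.

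\begin{proposition}\label{rigid}
Let $(\mathbf U,\mathbf B)$ be a smooth solution of \eqref{MHD} in $\{X>1,\ Y\ge0\}$ that tends to $(1,0,\sigma,0)$ uniformly along some sequence of unit discs. If $\mathbf B=0$ on a segment of the plate, then $\mathbf B\equiv0$, and hence $\sigma=0$.
\end{proposition}

Write $\{F_1,F_2\}=\p_yF_1\p_xF_2-\p_xF_1\p_yF_2$. In the variables $(x,y)=(X,Y/\sqrt\eps)$, the leading order boundary layer is
\[
(u_p,v_p,h_p,g_p)=(\p_y\Phi_p,-\p_x\Phi_p,\p_y\Psi_p,-\p_x\Psi_p),
\]
where
\begin{equation}\label{Pr}
\begin{cases}
\nu\p_y^2u_p=\{\Phi_p,u_p\}-\{\Psi_p,h_p\},\qquad\kappa\p_yh_p=\{\Phi_p,\Psi_p\},\\
(\Phi_p,\Psi_p,u_p)|_{y=0}=(0,0,u_b),\qquad(u_p,h_p)|_{y=\infty}=(1,\sigma).
\end{cases}
\end{equation}
The condition $\p_yh_p|_{y=0}=0$ follows from the second equation.

Let $z=y/\sqrt x$, and let $\cS^a$ be the class of smooth functions with
\[
|\p_x^k\p_y^lF|\le C_{klN}\,x^{a-k-l/2}\zz^{-N}\qquad\text{for all }k,l,N.
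\]
A solution of \eqref{Pr} on $x\ge1$ is a \emph{regular layer} if $u_p-1$ and $h_p-\sigma$ belong to $\cS^0$ and $u_p\ge c\min(1,u_b+z)$ for some $c>0$. With the displacement $d(x)=\int_0^\infty(1-u_p)\,dy$, we then have
\begin{equation}\label{far}
\Phi_p=y-d(x)+\cS^{1/2},\qquad\Psi_p=\sigma(y-d(x))+c_0+\cS^{1/2}.
\end{equation}
Here $c_0$ is constant, by the second equation of \eqref{Pr} at $y=\infty$. We call the layer
\begin{itemize}
\item[(i)] \emph{super-Alfv\'enic} if $\inf(u_p-|h_p|)>0$;
\item[(ii)] \emph{self-similar} if $x^{-1/2}(\Phi_p,\Psi_p)$ depends only on $z$.
\end{itemize}

\subsection{Literature reviews}
For the steady Navier--Stokes equations, the Prandtl expansion was justified on a short moving plate by Guo and Nguyen \cite{GN}, and on a fixed plate of finite length by Guo and Iyer \cite{GI} and by Gao and Zhang \cite{GZ}. On a half-infinite plate, Iyer \cite{I} treated $|u_b-1|\ll1$, and Iyer and Masmoudi \cite{IM} treated $u_b=0$ with data near the Blasius profile.

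The self-similar MHD layer on a fixed plate goes back to Greenspan and Carrier \cite{GC}. Reuter and Stewartson \cite{RS} showed that it does not exist for $|\sigma|>1$. On a short moving plate, and with a magnetic field much weaker than the velocity, the MHD expansion was justified by Ding, Lin and Xie \cite{DLX}, Ding, Ji and Lin \cite{DJL0}, and Bian and Si \cite{BS}. Liu, Yang and Zhang \cite{LYZ} treated forced, $x$-periodic flows near shear layers, with no slip and a dominant magnetic field. Gao, Lin and Zhao \cite{GLZ} recently treated small perturbations of a rigid rotation in a disk, away from the Alfv\'en speed. For the unsteady problem see \cite{LXY}.

The only global-in-$x$ MHD statement we know of is \cite{DJL}. It assumes that $\sigma$, $1-u_b$ and the inflow perturbation are small, and that $\mathbf B=0$ on the plate. It leaves open the fixed plate and the conducting wall. By Proposition \ref{rigid}, the conclusion of \cite[Theorem 1.1, Corollary 1.1]{DJL} cannot hold when $\sigma>0$, and for $\sigma=0$ it can hold only with $\mathbf B\equiv0$. In that construction the first ideal corrector is required to satisfy both $g_e^1=\sigma v_e^1$ and two independent wall conditions. Table \ref{tab} compares the results.

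\begin{table}[h]
\caption{Steady Prandtl expansions over a plate}\label{tab}
\small
\begin{tabular}{|l|l|l|l|}
\hline
Reference&Length&Plate speed&Restrictions\\\hline
\cite{DLX,DJL0,BS}&short&$u_b>0$&weak, nonvanishing field\\
\cite{I}&infinite&$|u_b-1|\ll1$&$\mathbf B\equiv0$, small data\\
\cite{IM}&infinite&$u_b=0$&$\mathbf B\equiv0$, near Blasius\\
\cite{DJL}&infinite&$|u_b-1|\ll1$&$\sigma\ll1$, small data, $\mathbf B|_{Y=0}=0$\\\hline
this paper&infinite&$u_b>0$&$|\sigma|<1$, super-Alfv\'enic layer\\
this paper&infinite&$u_b\ge0$&$|\sigma|<1$, self-similar layer\\\hline
\end{tabular}
\end{table}

\subsection{Main result and comments}
\begin{theorem}\label{main}
Let $\nu,\kappa>0$, $u_b\ge0$ and $|\sigma|<1$. Consider a regular layer that is {\rm(i)} super-Alfv\'enic or {\rm(ii)} self-similar. There is a harmonic function $D(X,Y)$, with $D(X,0)=d(X)$ and $|\nabla D|\ls(X+Y)^{-1/2}$ in $\Omega$, such that the following holds. For every $\delta\in(0,\frac14)$ and all sufficiently small $\eps$, problem \eqref{MHD}--\eqref{BC} has a solution, continuous in $\Omega$ and smooth for $X>1$, with
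\begin{align}
|U-u_p|+|H-h_p|&\ls\sqrt\eps\,X^{-\frac12+\delta},\label{est1}\\
|V-\sqrt\eps(v_p+v_e)|+|G-\sqrt\eps(g_p+\sigma v_e)|&\ls(\eps/X)^{\frac34-\delta}\label{est2}
\end{align}
throughout $\Omega$. Here $v_e=\p_XD-d'(X)$, and the layer is evaluated at $(X,Y/\sqrt\eps)$. In case {\rm(ii)} one can take $D=d(1)\operatorname{Re}\sqrt{X+iY}$, and moreover
\begin{equation}\label{est3}
|U-u_p+\sqrt\eps\,\p_YD|+|H-h_p+\sigma\sqrt\eps\,\p_YD|\ls(\eps/X)^{\frac34-\delta}.
\end{equation}
\end{theorem}

For $\nu=\kappa=1$, the case considered in \cite{DJL}, we construct the layers as well.

\begin{corollary}\label{cor}
Let $\nu=\kappa=1$ and $|\sigma|<1$.

{\rm(1)} Let $u_b>0$. Let $u_0-1$ and $h_0-\sigma$ be Schwartz functions on $[0,\infty)$, with $(u_0,h_0)$ compatible to all orders with \eqref{Pr} at $(1,0)$. Assume that either
\begin{equation}\label{data}
0<u_0\pm h_0<2u_b\ \text{ on }[0,\infty],\qquad\text{or}\qquad h_0\equiv0\ \text{ and }\ u_0>0.
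\end{equation}
Then there is a regular layer with $(u_p,h_p)|_{x=1}=(u_0,h_0)$, and \eqref{MHD}--\eqref{BC} has solutions satisfying \eqref{est1}--\eqref{est2}.

{\rm(2)} For every $u_b\ge0$ there is a self-similar regular layer, and \eqref{MHD}--\eqref{BC} has solutions satisfying \eqref{est1}--\eqref{est3}.
\end{corollary}

Some comments are in order.

(1) Neither $\sigma$, nor $u_b-1$, nor the data have to be small, and $h_p$ may vanish or change sign. The decay in \eqref{est1} improves on the rate $X^{-1/4}$ of \cite{I,DJL}. In case (ii), \eqref{est3} shows that $\sup_Y|U-u_p|$ is exactly of order $\sqrt{\eps/X}$ when $d(1)\ne0$.

(2) The range of $\sigma$ in Corollary \ref{cor}(2) is sharp up to its endpoints, by Theorem \ref{ss}. For $u_b=0$ and $\sigma\ne0$ we have $|h_p|>u_p$ near the plate and $|h_p|<u_p$ far from it, so the layer equations are of forward--backward type.

(3) Theorem \ref{main} is an existence and convergence theorem. The inflow is prescribed only up to the errors \eqref{est1}--\eqref{est2}. The trace of the remainder at $X=1$ is selected by the proof, and we claim neither uniqueness nor stability. In this respect \cite{I,IM} give more in their settings. Since we use no higher order correctors, \eqref{est2} has the power $\eps^{3/4-\delta}$, not the power $\eps$ stated in \cite{DJL}. Regular layers satisfying neither (i) nor (ii) remain open.

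(4) We obtain a right inverse of the linearized operator from an estimate for its adjoint. Our multiplier combines the quotient by the background velocity, from \cite{GI,GZ}, with the cancellation in the induction equation, versions of which appear in \cite{LXY,LYZ,GLZ}. It gives coercivity up to lower order terms, whatever the sign of $u_p^2-h_p^2$. Those terms are removed by compactness, using the translation argument of Alt and Luckhaus \cite{AL}. The limit vanishes by unique continuation from $y=\infty$, in the spirit of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. This step replaces all smallness and spectral assumptions.

\smallskip
{\bf Notation.} Constants in $\ls$ may depend on the layer and on fixed parameters, but not on $\eps$. We put $\zz=(1+z^2)^{1/2}$. The smooth cut-off $\chi_0$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\section{Construction of the leading order boundary layer}
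In this section $\nu=\kappa=1$, and we drop the subscript $p$. In the Els\"asser variables $\Phi_\pm=\Phi\pm\Psi$, $a=u+h$, $b=u-h$, the equations and wall conditions in \eqref{Pr} are equivalent to
\begin{equation}\label{Els}
\begin{gathered}
\{\Phi_-,a\}=a_{yy},\qquad\{\Phi_+,b\}=b_{yy},\\
\Phi_\pm=0,\quad a+b=2u_b,\quad a_y=b_y\quad\text{on }y=0.
\end{gathered}
\end{equation}
Corollary \ref{cor} follows from Theorem \ref{main} and the two theorems below.

\subsection{Layers with prescribed inflow}
\begin{theorem}
The data of Corollary \ref{cor}{\rm(1)} generate a super-Alfv\'enic regular layer.
\end{theorem}
\begin{proof}
{\bf Step 1. Local existence.} In the von Mises variables $(x,\eta)$, with $\eta=\Phi$, problem \eqref{Els} reads
\begin{equation}\label{vM}
\begin{gathered}
ba_x=u^2a_{\eta\eta}+ua_\eta b_\eta,\qquad ab_x=u^2b_{\eta\eta}+ua_\eta b_\eta,\\
a+b=2u_b,\quad a_\eta=b_\eta\quad\text{on }\eta=0.
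\end{gathered}
\end{equation}
Conversely, a positive solution of \eqref{vM} satisfies $(h/u)_x=h_{\eta\eta}$. Hence $\Psi=\int_0^\eta h/u$ obeys
\begin{equation}\label{Psi}
\Psi_\eta=h/u,\qquad\Psi_x=h_\eta,
\end{equation}
and $y=\int_0^\eta u^{-1}$ leads back to \eqref{Els}. System \eqref{vM} is parabolic for $a,b>0$, and its complementing condition reduces to $\sqrt a+\sqrt b\ne0$. Schauder theory \cite[Ch.~VII]{LSU} gives a unique smooth local solution. It continues as long as $a,b$ stay in a compact subset of $(0,\infty)$ and remain bounded in $C^{2+\alpha}$ for some $\alpha>0$.

{\bf Step 2. Reduction to a scalar equation.} Define $w(x,s)$ and $k(x,s)$ for $s\in\R$ by
\[
(w,k)=(a,b)\ \text{ at }s=\Phi_->0,\qquad(w,k)=(2u_b-b,a)\ \text{ at }s=-\Phi_+<0.
\]
By \eqref{Els}, $w_x=(kw_s)_s$ for $s\ne0$, and both $w$ and $kw_s$ are continuous at $s=0$. So the equation holds weakly on $\R$. Under the first condition in \eqref{data}, the maximum principle gives $c\le w\le2u_b-c$, that is, $c\le a,b\le2u_b-c$. Under the second, $a=b=u$ by uniqueness, and $u_x=(uu_\eta)_\eta$ gives $\inf u_0\le u\le\sup u_0$. In both cases $k\simeq1$.

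{\bf Step 3. Regularity.} By the De Giorgi--Nash theorem \cite[Ch.~III]{LSU}, $w$ is uniformly H\"older continuous in $(x,s)$. Averaging \eqref{Psi} over an $\eta$-interval of length $\sqrt\tau$ gives $|\Psi(x+\tau,\eta)-\Psi(x,\eta)|\ls\sqrt\tau$. Thus $\Phi_\pm=\eta\pm\Psi$ are Lipschitz in the parabolic metric, and $(a,b)$ is bounded in a parabolic H\"older space $C^\alpha$ in the variables $(x,\eta)$. By interpolation,
\[
\|a_\eta b_\eta\|_{C^\alpha}\ls\|(a,b)\|_{C^\alpha}^{1+\alpha/2}\|(a,b)\|_{C^{2+\alpha}}^{1-\alpha/2},
\]
so the quadratic terms are absorbed in the Schauder estimate. The solution is therefore global, and differentiation gives bounds of all orders. The same argument after the rescaling $(x,\eta)\mapsto(\lambda x,\sqrt\lambda\eta)$ yields $|\p_x^j\p_\eta^l(a,b)|\ls x^{-j-l/2}$.

{\bf Step 4. Decay.} The Gaussian upper bound for the fundamental solution \cite{A} gives $|w(x,s)-w(1,\pm\infty)|\le C_N\langle s/\sqrt x\rangle^{-N}$ for $\pm s>0$. By interpolation with Step 3, all derivatives decay in the same way. Returning to $y=\int_0^\eta u^{-1}$, we find that $u-1,h-\sigma\in\cS^0$.
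\end{proof}

\subsection{Self-similar layers}
For $\Phi_\pm=\sqrt xf_\pm(z)$ the problem becomes
\begin{equation}\label{ODE}
\begin{gathered}
f_\pm'''+\tfrac12f_\mp f_\pm''=0,\qquad f_\pm(0)=0,\qquad f_+''(0)=f_-''(0),\\
f_+'(0)+f_-'(0)=2u_b,\qquad f_\pm'(\infty)=1\pm\sigma.
\end{gathered}
\end{equation}
For $u_b=0$ this is the system of \cite{GC} at magnetic Prandtl number one. Note that $f_\pm''=f_\pm''(0)E_\pm$, where $E_\pm=\exp(-\frac12\int_0^zf_\mp)$.

\begin{theorem}\label{ss}
A self-similar regular layer exists for all $u_b\ge0$ and $|\sigma|<1$. None exists if $|\sigma|>1$ and $u_b\ne1$.
\end{theorem}
\begin{proof}
We may assume $\sigma\ge0$. If $\sigma>1$ and $u_b\neq1$, then $f_+''(0)\ne0$ and $f_-\to-\infty$. Hence $|f_+''|\to\infty$, which is impossible (compare \cite{RS}). Now let $\sigma<1$.

If $u_b\ge1$, consider the convex set of continuous pairs $f'_\pm$ with $0\le f_\pm'-(1\pm\sigma)\le2(u_b-1)$, in the locally uniform topology. The map
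\[
f'_\pm\mapsto1\pm\sigma+2(u_b-1)\int_z^\infty E_\pm\Big/\int_0^\infty(E_++E_-)
\]
is continuous, preserves this set and has uniformly Lipschitz image. The Schauder--Tychonoff theorem gives a solution of \eqref{ODE}.

If $u_b<1$, we shoot with $f_\pm(0)=0$, $f_\pm'(0)=p\pm q$ and $f_\pm''(0)=1$, where $p,q\ge0$. Convexity gives $f_\pm\ge(p\pm q)z$, so the solution is global. Since $f_+'(1)>0$, the function $E_-$ has Gaussian decay, locally uniformly in $(p,q)$. Thus $b_\infty=f_-'(\infty)$ is continuous. The limit $a_\infty=f_+'(\infty)\in(0,\infty]$ is lower semicontinuous. It is finite and continuous where $b_\infty>0$, and infinite elsewhere. Hence $1/a_\infty$ is continuous. Put
\[
r=\frac{1-\sigma}{1+\sigma},\qquad F_1=\frac{b_\infty}{a_\infty}-r,\qquad F_2=\frac p{a_\infty}-\frac{u_b}{1+\sigma}.
\]
Then $F_1\ge0$ on $q=0$, and $F_2\le0$ on $p=0$. Moreover
\begin{equation}\label{binf}
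b_\infty\le p-q+\sqrt{\pi/(p+q)}.
\end{equation}
If $F_1=0$ and $p$ is large, then $b_\infty\ge rp$. So $p-q\ge rp/2$, and $a_\infty\le p+q+O(p^{-1/2})$. It follows that $2a_\infty/(1+\sigma)=a_\infty+b_\infty\le2p+O(p^{-1/2})$, whence $F_2>0$. Fix such a value $p=M$. By \eqref{binf} there is $M'$ with $F_1=-r$ on $[0,M]\times\{M'\}$. For large $C$, the Poincar\'e--Miranda theorem applies to $(F_1,F_2+Cp|F_1|)$ on $[0,M]\times[0,M']$. It gives a common zero of $F_1$ and $F_2$. Then $kf_\pm(kz)$, with $k^2=(1+\sigma)/a_\infty$, solves \eqref{ODE}.

In both cases $E_\pm$ have Gaussian decay and $u$ is monotone, with $u'(0)>0$ if $u_b<1$. So the layer is regular.
\end{proof}

\section{Construction of the approximate solutions}
From now on $\nu,\kappa>0$ are arbitrary. We set
\[
\iota=\tfrac12\ \text{ in case (i)},\qquad\iota=0\ \text{ in case (ii)}.
\]

We first continue the layer slightly upstream. In case (i), apply Seeley's linear extension operator \cite{S} in $x$ to $(\Phi_p,\Psi_p)(x,y)-(\Phi_p,\Psi_p)(1,y)$. The extension need not solve \eqref{Pr}, but it retains \eqref{far} and all wall conditions, including $\p_yh_p=0$. It is super-Alfv\'enic for $x\ge1-4\vartheta$ if $\vartheta>0$ is small. Continue $d$ smoothly to $\R$, with $d=0$ for $x\le0$, and let $D$ be its Poisson integral. In case (ii), use the self-similar formula, and take $\vartheta=\frac18$ and $D=d(1)\operatorname{Re}\sqrt{X+iY}$. In both cases
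\begin{equation}\label{D}
|\nabla^kD|\ls(X+Y)^{\frac12-k}\qquad(k\ge0,\ X\ge1-4\vartheta).
\end{equation}
In case (i) this follows by comparison with $\operatorname{Re}\sqrt{Y-iX}$ and by Schauder estimates at scale $X+Y$.

Now let $R=1/\eps$ and change variables to $(x,y)=(X,Y)/\eps$. Replace the layer by $\sqrt R\,(\Phi_p,\Psi_p)(x/R,y/\sqrt R)$, and $D$ by $\sqrt R\,D(x/R,y/R)$, keeping their names. This leaves $z$, \eqref{Pr}, the form of \eqref{far}, and the constants in $\cS^a$ and \eqref{D} unchanged. Put
\[
x_j=(1-(4-j)\vartheta)R,\qquad\Omega_j=\{x>x_j,\ y>0\}\qquad(0\le j\le4).
\]
It suffices to solve, in $\Omega_4=\{x>R,\ y>0\}$,
\begin{equation}\label{N}
\mathcal N(\Phi,\Psi):=\big(\nu\Delta^2\Phi-\{\Phi,\Delta\Phi\}+\{\Psi,\Delta\Psi\},\ \kappa\Delta\Psi-\{\Phi,\Psi\}\big)=0,
\end{equation}
with $(\Phi,\Psi,\Phi_y)=(0,0,u_b)$ on $y=0$. Indeed, $(U,V,H,G)=(\Phi_y,-\Phi_x,\Psi_y,-\Psi_x)$ then solves \eqref{MHD}--\eqref{BC}. The pressure exists because the domain is simply connected, and $H_y=\Delta\Psi=0$ on the wall.

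With $E=d(x)-D(x,y)$, define on $\Omega_0$
\[
\Phi_s=\Phi_p+E-y\chi_0(z)E_y(x,0),\qquad\Psi_s=\Psi_p+\sigma E-\tfrac\sigma2y^2\chi_0(z)E_{yy}(x,0),
\]
and write $(u,v,h,g)=(\p_y\Phi_s,-\p_x\Phi_s,\p_y\Psi_s,-\p_x\Psi_s)$. On the wall, $\Phi_s=\Psi_s=\Delta\Psi_s=0$ and $u=u_b$. Moreover
\begin{equation}\label{split}
\Phi_s=y-D+\cS^{1/2},\qquad\Psi_s=\sigma(y-D)+c_0+\cS^{1/2}.
\end{equation}
For large $R$, it follows from \eqref{D}, \eqref{split} and the wall conditions that
\begin{equation}\label{bd}
\begin{gathered}
u\simeq\min(1,u_b+z),\qquad|v|+|g|\ls x^{-\frac12}u,\qquad|\nabla(v,g)|\ls x^{-1}\zz^{-1},\\
|\nabla^k(u,h)|\ls x^{-\frac k2}\zz^{-1}\quad(k\ge1),\\
|\nabla^k(u_x/u,h_x)|\ls x^{-1-\frac k2}\zz^{-1}\quad(k=0,1).
\end{gathered}
\end{equation}
When $u_b=0$, we use here that $u/z$ is smooth and positive for $z\le1$. In case (i) we also have $u-|h|\gtrsim1$.

\begin{lemma}\label{res}
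In $\Omega_4$ we have $\mathcal N(\Phi_s,\Psi_s)=(\nabla\cdot F_s,f_s)$, with $F_s\in\cS^{\iota-2}$ and $f_s\in\cS^{\iota-3/2}$ uniformly in $R$, and $f_s(x,0)=0$.
\end{lemma}
\begin{proof}
We have $E(x,0)=0$, and also $E_y(x,0)=0$ in case (ii). Taylor's formula and \eqref{D} give
\[
|\p_x^k\p_y^lE|\ls x^{\iota-\frac12-k-\frac l2}\zz^2,
\]
and both terms containing $\chi_0$ lie in $\cS^{\iota-1/2}$. The pair $(y-D,\sigma(y-D)+c_0)$ solves \eqref{N} exactly. So, after inserting \eqref{split}, every remaining term has a rapidly decaying factor. In these terms, replacing $\Delta$ by $\p_y^2$ makes a relative error $x^{-1}$. Dropping $E$ and the $\chi_0$ terms makes a relative error $x^{\iota-1}$. What is left vanishes by \eqref{Pr}. The terms of the two equations lie in $\cS^{-3/2}$ and $\cS^{-1/2}$ respectively, so $\mathcal N\in\cS^{\iota-5/2}\times\cS^{\iota-3/2}$. Take $F_s=(0,-\int_y^\infty\mathcal N_1)$. The wall conditions give $f_s(x,0)=0$.
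\end{proof}

\section{The linear estimates}
In this section $m\in(0,1)$ is fixed and $R$ is large. We write $\|F\|_a=\|x^aF\|_{L^2}$, over $\Omega_1$ unless another domain is named. Hardy's inequality \eqref{H1} is used throughout: on a function that vanishes at the wall, a coefficient of size $x^{-1/2}\zz^{-1}\le1/y$ counts as a $y$-derivative.

The linearization of $\mathcal N$ at $(\Phi_s,\Psi_s)$ acts on $W=(\phi,\psi)$ by
\[
L_1W=\nu\Delta^2\phi-\nabla\cdot(J_1+J_0),\qquad L_2W=\kappa\Delta\psi-u\psi_x-v\psi_y+h\phi_x+g\phi_y,
\]
where
\begin{align*}
J_1&=u\nabla\phi_x-\phi_x\nabla u-h\nabla\psi_x+\psi_x\nabla h,\\
J_0&=v\nabla\phi_y-\phi_y\nabla v-g\nabla\psi_y+\psi_y\nabla g.
\end{align*}
Let $\mathcal Y$ be the space of pairs $(F,f)$ on $\Omega_1$ with $f|_{y=0}=0$. Let $\mathcal Z$ be the space of $W$ on $\Omega_3$ with $(\phi,\psi,\phi_y)|_{y=0}=0$. Their norms are
\begin{align*}
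\|(F,f)\|_{\mathcal Y}&=\|F\|_{m+\frac12}+\|f\|_m+\|\nabla f\|_{m+\frac12},\\
\|W\|_{\mathcal Z}&=\|\nabla W\|_{m-\frac12}+\|\nabla^2W\|_m+\|\nabla W_x\|_{m+\iota}+\|\nabla^3W\|_{m+\iota}.
\end{align*}
We write $[W]_m$ for the last expression on $\Omega_1$, with $\iota$ replaced by $\frac12$.

\begin{theorem}\label{lin}
There is a linear map $\mathcal G:\mathcal Y\to\mathcal Z$, bounded uniformly in $R$, such that $L\mathcal G(F,f)=(\nabla\cdot F,f)$ in $\Omega_3$.
\end{theorem}

\subsection{The bilinear form and the energy estimate}
To $W$ we associate
\[
P=(q,n),\qquad q=\phi/u,\qquad n=\psi-hq.
\]
Let $\cX_m$ be the Hilbert space with norm
\begin{gather*}
\|W\|_{\cX_m}^2=|W|_m^2+\|\sqrt u\,\nabla^2q\|_m^2+\|\nabla^2\psi\|_m^2+\|u^{-\frac12}\Delta\psi\|_m^2,\\
|W|_m=\|\nabla(q,\psi)\|_{m-\frac12}.
\end{gather*}
Its wall conditions are $q=\psi=0$, and also $q_y=0$ if $u_b>0$. By \eqref{bd},
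\begin{equation}\label{emb}
\begin{gathered}
\|\nabla W\|_{m-\frac12}+\|\nabla P\|_{m-\frac12}\ls|W|_m,\\
\|\nabla^2W\|_m+\|\sqrt u\,\nabla^2P\|_m+\|u^{-\frac12}L_2W\|_{m-\frac12}\ls\|W\|_{\cX_m}.
\end{gathered}
\end{equation}
Every $W\in\cX_m$ has $\phi_y|_{y=0}=0$. For $u_b=0$ this holds because $\phi_y/u$ is square integrable up to the wall.

Let $\mathcal T$ consist of those $W^*$ for which $q^*\in C_c^\infty(\Omega_1)$ and $\psi^*$ is the restriction of a function in $C_c^\infty(\{x>x_1\})$ that is odd in $y$. Put
\[
\mu^*=\frac{\Delta\psi^*-q^*\Delta h}u=\frac{\Delta n^*+h\Delta q^*+2\nabla h\cdot\nabla q^*}u,
\]
and
\[
\cB(W,W^*)=\langle L_1W,q^*\rangle+\int L_2W\,\mu^*,\qquad\mathfrak b(W^*)=\sup_{\|W\|_{\cX_m}\le1}\cB(W,W^*).
\]
Note that $\|\sqrt u\,\mu^*\|_{-m}\ls\|W^*\|_{\cX_{-m}}$.

\begin{lemma}\label{str}
Let $W\in\cX_m$ and $W^*\in\mathcal T$. Suppose that $u_b>0$, or that $q=0$ near the wall. With $A=\operatorname{diag}(u^2-h^2,1)$ and $M=(u_x/u,\ h_x-hu_x/u)$,
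\begin{equation}\label{id}
\begin{aligned}
\cB(W,W^*)=\int\Big[&A\nabla(P_x+Mq)\cdot\nabla P^*+J_0\cdot\nabla q^*\\
&+\nu\Delta\phi\Delta q^*+(\kappa\Delta\psi+g\phi_y-v\psi_y)\mu^*\Big].
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{id2}
\begin{aligned}
\cB(W,W^*)={}&\int\Big[A\nabla P_x\cdot\nabla P^*+\nu\Delta\phi\Delta q^*+\frac\kappa u\Delta\psi\Delta\psi^*\Big]\\
&+O\big(\|W\|_{\cX_m}|W^*|_{-m}+|W|_m\|W^*\|_{\cX_{-m}}\big).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Write $\phi_x=u\bar q$ and $\psi_x=h\bar q+\bar n$, so that $(\bar q,\bar n)=P_x+Mq$. Then
\[
J_1=(u^2-h^2)\nabla\bar q-(h\nabla\bar n-\bar n\nabla h).
\]
The $x$-derivatives in $L_2W$ add up to $-u\bar n$. Since $\bar n=0$ on the wall,
\[
-\int u\bar n\mu^*=\int\nabla\bar n\cdot\nabla n^*+(h\nabla\bar n-\bar n\nabla h)\cdot\nabla q^*.
\]
The mixed terms cancel, which proves \eqref{id}. Estimate \eqref{id2} follows from \eqref{bd}, \eqref{emb} and $y|\Delta h|\ls x^{-1/2}u$.
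\end{proof}

The part of the second line of \eqref{id} with two derivatives on both $P$ and $P^*$ is $\mathsf C\Delta P\cdot\Delta P^*$. Here $\mathsf C$ is the symmetric matrix, positive definite for $y>0$, given by
\[
\mathsf C\xi\cdot\xi=\nu u\xi_1^2+\kappa u^{-1}(h\xi_1+\xi_2)^2.
\]

\begin{lemma}\label{gar}
For $W^*\in\mathcal T$ we have $\|W^*\|_{\cX_{-m}}\ls\mathfrak b(W^*)+|W^*|_{-m}$.
\end{lemma}
\begin{proof}
Take $W=wW^*$ in \eqref{id2}, with $w=x^{-2m}$. By \eqref{H2} and \eqref{H3},
\begin{equation}\label{sm}
\|(x^{-1}\psi^*_x,x^{-2}\psi^*)/u\|_{-m}\ls R^{-\frac12}\|W^*\|_{\cX_{-m}}.
\end{equation}
Hence $\|W\|_{\cX_m}\ls\|W^*\|_{\cX_{-m}}$, and also $|W|_m\ls|W^*|_{-m}$.

The first term in \eqref{id2} is $O(|W^*|_{-m}^2)$. This follows by an integration by parts in $x$, from $|(wA)_x|\ls w/x$ and \eqref{H3}. For the second, put $\varrho=uw$. Then
\[
\int\Delta(\varrho q^*)\Delta q^*=\int\varrho|\nabla^2q^*|^2-\Delta\varrho|\nabla q^*|^2-\nabla^2\varrho(\nabla q^*,\nabla q^*)-q^*\nabla\Delta\varrho\cdot\nabla q^*.
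\]
The last three terms are $O(|W^*|^2_{-m})$, because $|\nabla^2\varrho|\ls w/x$ and $|\nabla^3\varrho|\ls wx^{-1}(x^{-1}+y^{-1})$. By \eqref{sm}, the third term in \eqref{id2} is $\kappa\|u^{-1/2}\Delta\psi^*\|_{-m}^2+O(R^{-1/2}\|W^*\|^2_{\cX_{-m}})$. Finally,
\[
\int w|\nabla^2\psi^*|^2=\int w|\Delta\psi^*|^2+w''|\psi_y^*|^2.
\]
Adding these relations and absorbing proves the lemma.
\end{proof}

\subsection{The estimate outside the layer}
Let
\[
\mathsf M=\begin{pmatrix}1&-\sigma\\-\sigma&1\end{pmatrix},\qquad\mathsf N=\begin{pmatrix}\nu&0\\0&\kappa\end{pmatrix}.
\]
\begin{lemma}\label{out}
For $W^*\in\mathcal T$ we have $|W^*|_{-m}\ls\mathfrak b(W^*)+\|\zz^{-1}\nabla(q^*,\psi^*)\|_{-m-\frac12}$.
\end{lemma}
\begin{proof}
We straighten the outer streamlines with $\tilde y=y-D(x,y)$. A tilde marks derivatives in the coordinates $(x,\tilde y)$. By \eqref{D}, there is $K\ge1$ with $y/2\le\tilde y\le2y$ for $z\ge K$. Put $\zeta=1-\chi_0(z/K)$ and $T=\zeta\,(q^*,\psi^*)$. Lemma \ref{oseen}, in the variables $(x,\tilde y)$, gives $\tilde W$ with $[\tilde W]_m\ls\|\nabla T\|_{-m-1/2}$ and
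\begin{equation}\label{dual}
\int(\mathsf M\tilde\p_x-\mathsf N\tilde\Delta)\tilde\nabla\tilde W\cdot\tilde\nabla T\,dx\,d\tilde y=\int x^{-2m-1}|\tilde\nabla T|^2\,dx\,d\tilde y.
\end{equation}
Let $W=\zeta\tilde W$. Since $\tilde W=0$ on $\tilde y=0$, we have $\|W\|_{\cX_m}\ls[W]_m\ls[\tilde W]_m$. Integration by parts gives
\[
\cB(W,W^*)=\int(J_1+J_0-\nu\nabla\Delta\phi)\cdot\nabla q^*-\nabla\frac{L_2W}u\cdot\nabla\psi^*-\frac{L_2W}uq^*\Delta h.
\]
Put $e=\zz^{-1}+R^{-1/2}$. By \eqref{D} and \eqref{split}, each of
\begin{gather*}
u-1,\quad h-\sigma,\quad y\nabla(u,h),\quad y^2\Delta h,\\
\sqrt x\,(v-D_x),\quad\sqrt x\,(g-\sigma D_x),\quad x\nabla(v,g)
\end{gather*}
is $O(e)$. Also $\|(W_x,L_2W)/y\|_{m+1/2}\ls[W]_m$. Therefore
\begin{align*}
\cB(W,W^*)={}&\int\big(\mathsf M(\p_x+D_x\p_y)-\mathsf N\Delta\big)\nabla W\cdot\nabla(q^*,\psi^*)\\
&+O\big([\tilde W]_m\|e\nabla(q^*,\psi^*)\|_{-m-\frac12}\big).
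\end{align*}
This integral equals the left side of \eqref{dual}, up to an error of the same size. Indeed, moving $\zeta$ to the test function creates only terms supported in $K\le z\le2K$. Furthermore, $\p_x+D_x\p_y=\tilde\p_x+O(x^{-1})\tilde\p_y$, and the Jacobian matrix is $I+O(x^{-1/2})$, with derivatives $O(x^{-3/2})$. Thus
\[
\|\nabla T\|_{-m-\frac12}\ls\mathfrak b(W^*)+\|e\nabla(q^*,\psi^*)\|_{-m-\frac12}.
\]
Adding the region $z\le2K$ and absorbing the term with $R^{-1/2}$ proves the lemma.
\end{proof}

\subsection{The estimate inside the layer}
\begin{proposition}\label{adj}
For large $R$ and all $W^*\in\mathcal T$, we have $\|W^*\|_{\cX_{-m}}\ls\mathfrak b(W^*)$.
\end{proposition}
\begin{proof}
By Lemmas \ref{gar} and \ref{out}, there is a fixed $K$ such that
\[
\|W^*\|_{\cX_{-m}}\ls\mathfrak b(W^*)+\|\mathbf 1_{z<K}\nabla P^*\|_{-m-\frac12}.
\]
Suppose the proposition fails. Then, along a sequence $R\to\infty$, there are $W^*$ of norm one with $\mathfrak b(W^*)\le\gamma$, where $0<\gamma\to0$. We suppress the index of the sequence and pass to subsequences freely.

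{\bf Step 1. Choice of a scale.} Write $\cB(\cdot,W^*)=(\cdot,Z)_{\cX_m}$. Let $a_j,b_j,c_j$ be the norms $\|\mathbf 1_{z<K}\nabla P^*\|_{-m-1/2}$, $\|W^*\|_{\cX_{-m}}$ and $\|Z\|_{\cX_m}$, restricted to $2^j<x<2^{j+1}$. Then $\sum(b_j^2+\gamma^{-2}c_j^2)\ls\sum a_j^2$. Since $\langle i\rangle^{-2}$ is summable, some $j$ satisfies
\begin{equation}\label{pig}
\sum_i\langle i-j\rangle^{-2}(b_i^2+\gamma^{-2}c_i^2)\ls a_j^2.
\end{equation}
Then $a_j>0$, so $\lambda=2^j\ge x_1/2\to\infty$.

Rescale $(x,y)\mapsto(\lambda x,\sqrt\lambda y)$, and divide $\Phi_s,\Psi_s$ by $\sqrt\lambda$. Up to constant factors, $\cB$ and the norms keep their form, with $\nabla$ replaced by $\nabla_\lambda=(\lambda^{-1/2}\p_x,\p_y)$. Let $x_*=\lim x_0/\lambda$. On $x>x_*$ the backgrounds converge in $C^\infty_{\rm loc}$, and $A$ converges uniformly in $y$. The limit has the form \eqref{far} and the bounds of a regular layer. It is super-Alfv\'enic in case (i), and is the given layer in case (ii).

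Extend $W^*$ by zero upstream, and normalize it so that the rescaled $a_j$ equals one. By \eqref{pig} and \eqref{emb}, for each compact interval $I\subset(x_*,\infty)$,
\begin{equation}\label{loc}
\|(\nabla_\lambda P^*,\sqrt u\,\nabla_\lambda^2P^*)\|_{L^2(I\times\R_+)}\le C_I,\qquad|\cB(W,W^*)|\le C_I\gamma\|W\|_{\cX_m}
\end{equation}
for $W$ supported in $x\in I$. For functions of $y$ we have
\[
|F(y)|^2\ls(1+|\log y|)\int_0^\infty\big(F^2+\min(1,y)F_y^2\big).
\]
Hence, for $\rho<\frac12$, the integral of $|\nabla_\lambda P^*|^2$ over $\{x\in I,\ |z-z_0|<\rho\}$ is $O(\rho|\log\rho|)$, uniformly along the sequence.

{\bf Step 2. Compactness.} Let $\mathcal A$ consist of $0$ and the values of $z$ at which the limit of $u^2-h^2$ vanishes. In case (i), $\mathcal A=\{0\}$. In case (ii) it is finite, because the profile solves an analytic ODE and $|\sigma|<1$.

Fix a small $\rho$ and a cut-off $\chi(x)\ge0$. Let $\Theta=\chi(x)\operatorname{diag}(\theta_1(z),\theta_2(z))$, where $\theta_i$ is smooth and has the sign of the limit of $A_{ii}$. We require that $\theta_i=0$ within distance $\rho$ of $\mathcal A$, that $|\theta_i|=1$ beyond distance $2\rho$, and that $|\theta_i'|\ls1/\rho$. Far along the sequence, $A\Theta\ge0$ and $|A\Theta_y|\le C/y$, with $C$ independent of $\rho$.

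Write $\tau_sF=F(\cdot+s,\cdot)-F$, and for small $s>0$ choose $W$ by
\[
P=-\int_{-s}^0(\Theta\tau_sP^*)(x+s',y)\,ds',\qquad\text{so that}\qquad P_x=\tau_{-s}(\Theta\tau_sP^*).
\]
We have $\|\lambda^{-1/2}\tau_sP^*\|_{L^2(I\times\R_+)}\ls s$, and $W$ vanishes for $z<\rho/2$. Therefore $\|W\|_{\cX_m}\le C_\rho s$. By \eqref{loc}, both $\cB(W,W^*)$ and all terms of \eqref{id} other than the one with $P_x$ are $O_\rho(s)$. Thus
\[
\int\nabla_\lambda(\Theta\tau_sP^*)\cdot\tau_s(A\nabla_\lambda P^*)=O_\rho(s).
\]
Expanding, and using Hardy's inequality and the end of Step 1, we get
\begin{align*}
\int A\Theta\,\tau_s\nabla_\lambda P^*\cdot\tau_s\nabla_\lambda P^*&\le C_\rho s+\int|A\Theta_y||\tau_sP^*||\tau_sP^*_y|\\
&\le C_\rho s+C(\rho|\log\rho|)^{\frac12}.
\end{align*}
Let $s\to0$ and then $\rho\to0$. We see that $\nabla_\lambda P^*$ is equicontinuous in $L^2_{\rm loc}$ under translations in $x$, away from $\mathcal A$. Translations in $y$ are controlled by \eqref{loc}, and no mass concentrates on $\mathcal A$. By the Kolmogorov--Riesz theorem, $\nabla_\lambda P^*$ converges in $L^2_{\rm loc}$, up to the wall. Its first component tends to zero in distributions. So the limit is $(0,S)$, and $S\ne0$ by the normalization.

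By \eqref{pig}, for all integers $i$,
\begin{equation}\label{gr}
\int_{2^i}^{2^{i+1}}\!\!\int_0^\infty\big(x^{-2m-1}|S|^2+x^{-2m}u|S_y|^2\big)\ls\langle i\rangle^2.
\end{equation}
If $x_*>0$, then $S$ vanishes near $x=x_*$, because the ratio $x_1/x_0>1$ is fixed. We extend it by zero.

{\bf Step 3. The limit equation.} Fix $P\in C_c^\infty(\{x>x_*,\ y>0\})$ and pass to the limit in \eqref{id}. The left side tends to zero. On the right, $\nabla$ becomes $\p_y$ and $P^*_y$ becomes $S$. For the limiting coefficients at $z=\infty$, namely $(u,h,v,g)=(1,\sigma,d',\sigma d')$, the resulting form is
\[
\int A(P_{xy}+d'P_{yy})\cdot S+\mathsf CP_{yy}\cdot S_y.
\]
The true coefficients differ from these by rapidly decaying functions. Hence
\begin{equation}\label{lim}
\p_y\Big[A\Big(S_x+\frac vuS_y\Big)+\mathsf CS_{yy}+k_1S_y+k_2S\Big]=k_3S_y+k_4S.
\end{equation}
On each region $z\ge z_0>0$, we have $k_1\in\cS^{-1/2}$, $k_2,k_3\in\cS^{-1}$ and $k_4\in\cS^{-3/2}$. Integrate \eqref{lim} from $y=\infty$. The constant of integration is zero: after pairing with a test function of $x$, all other terms lie in $H^{-2}(1,\infty)$.

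{\bf Step 4. Unique continuation.} Let $t=\log x$ and $\eta=x^{-1/2}\int_0^yu$. Then
\[
x\Big(\p_x+\frac vu\p_y\Big)=\p_t-\frac\eta2\p_\eta,\qquad\sqrt x\,\p_y=u\p_\eta.
\]
Choose $\eta_0>0$ so that $A$ is uniformly positive for $\eta\ge\eta_0$, and set
\[
\Sigma=\frac{x^{\frac14-m}A^{\frac12}S}{\cosh(mt/4)},\qquad\K=u^2A^{-\frac12}\mathsf CA^{-\frac12}.
\]
By \eqref{gr} and the integrated form of \eqref{lim}, Lemma \ref{carl} applies. So $S=0$ for $\eta>\eta_0$.

In case (i), $\eta_0$ is arbitrary, and $S=0$. In case (ii), \eqref{lim} has analytic coefficients and principal part $\mathsf C\p_y^3$, so the curves $z=\text{const}>0$ are noncharacteristic. Holmgren's theorem propagates the vanishing of $S$ across each of them. It does so uniformly in $x$, because \eqref{lim} is invariant under parabolic dilations. Again $S=0$. This contradicts Step 2.
\end{proof}

\subsection{Proof of Theorem \ref{lin}}\
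\smallskip

{\bf Step 1. Duality.} Consider triples $\mathbf f=(F,f,k)$ on $\Omega_1$, with $k=0$ for $z\le1$, and with norm
\[
\|\mathbf f\|=\|F\|_{m+\frac12}+\|u^{-\frac12}f\|_m+\|k\|_{m-\frac12}+\|\nabla k\|_{m+\frac12}.
\]
Put $\mathcal J\mathbf f=(\nabla\cdot F,f+uk)$. Integrating $k\Delta\psi^*$ by parts, we obtain
\[
\Big|\int-F\cdot\nabla q^*+(f+uk)\mu^*\Big|\ls\|\mathbf f\|\,\|W^*\|_{\cX_{-m}}.
\]
By Proposition \ref{adj} and the Riesz representation theorem, there is $W\in\cX_m$ such that $\cB(W,W^*)$ equals this integral for all $W^*\in\mathcal T$. It can be chosen linear in $\mathbf f$, with $\|W\|_{\cX_m}\ls\|\mathbf f\|$.

Let $\Xi=(L_2W-f)/u-k$. By \eqref{emb}, $\|\sqrt u\,\Xi\|_{m-1/2}\ls\|\mathbf f\|$. Taking $\psi^*=0$ gives
\[
LW=\mathcal J\mathbf f+(\Xi\Delta h,\ u\Xi).
\]
Taking $q^*=0$ gives $\int\Xi\Delta\psi^*=0$ for all odd $\psi^*$. So $\Xi$ extends to an odd harmonic function in $\{x>x_1\}$.

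{\bf Step 2. Removal of the harmonic defect.} We work on $x>(x_1+x_2)/2$. Apply the mean value property with a smooth kernel at a scale comparable to $x$. The odd part of the kernel is $O(x^{-2}\min(1,y/x))$, and $\min(1,y/x)\ls u$. This gives $\|\Xi\|_{m-1/2}+\|\nabla\Xi\|_{m+1/2}\ls\|\mathbf f\|$.

The sine transform of $\Xi$ in $y$ has the form $c(\ell)e^{-\ell x}$. Let $\Gamma$ have sine transform $-c(\ell)e^{-\ell x}/\ell$. Then $\Gamma$ is odd and harmonic, $\Gamma_x=\Xi$, and $\|\Gamma_y\|_{L^2_y}=\|\Xi\|_{L^2_y}$. Using $\|F\|_{L^\infty_y}^2\le2\|F\|_{L^2_y}\|F_y\|_{L^2_y}$, we obtain
\begin{equation}\label{Ga}
\|\nabla\Gamma\|_{m-\frac12}+\|\nabla^2\Gamma\|_{m+\frac12}+R^{\frac14}\|\zz^{-1}\nabla\Gamma\|_{m-\frac12}\ls\|\mathbf f\|.
\end{equation}
A direct computation gives $L(0,\Gamma)=-(\Xi\Delta h+\Gamma_y\Delta g,\ u\Xi+v\Gamma_y)$. Hence $L(W+(0,\Gamma))=\mathcal J(\mathbf f-\mathcal E\mathbf f)$ in $\Omega_2$, where
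\[
\mathcal E\mathbf f=\chi(x)\Big(\big(0,-\textstyle\int_y^\infty\Gamma_y\Delta g\big),\ \chi_0(z)v\Gamma_y,\ (1-\chi_0(z))\,v\Gamma_y/u\Big).
\]
Here $\chi$ is a cut-off at scale $R$, supported in $x>(x_1+x_2)/2$ and equal to $1$ for $x\ge x_2$. Since $\Delta g\in\cS^{-3/2}$, \eqref{bd} and \eqref{Ga} give $\|\mathcal E\|\ls R^{-1/4}$. Now start from $(I-\mathcal E)^{-1}(F,f,0)$ and use \eqref{H2}. We obtain a new $W$, linear in $(F,f)\in\mathcal Y$, with
\begin{equation}\label{weak}
LW=(\nabla\cdot F,f)\ \text{ in }\Omega_2,\qquad\|W\|_{\cX_m(\Omega_2)}\ls\|(F,f)\|_{\mathcal Y}.
\end{equation}

{\bf Step 3. Third derivatives.} Regard \eqref{weak} as Dirichlet problems for $\Delta^2\phi$ and $\Delta\psi$. Apply the $L^2$ elliptic estimates \cite{ADN} on discs and half-discs of radius comparable to $x$, and sum. For $a=m$ or $a=m+\frac12$, this gives
\begin{equation}\label{ell}
\|\nabla^3W\|_a\ls\|(F,\nabla f)\|_a+\|\nabla W_x\|_a+\|\nabla^2W\|_{a-\frac12}+\|\nabla W\|_{a-1}.
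\end{equation}
If the right side is taken over $x>x'$, the left side is taken over $x>x'+\vartheta R/3$. With $a=m$, \eqref{emb} and \eqref{weak} complete the proof in case (ii).

{\bf Step 4. Positivity in case (i).} By \eqref{ell}, it remains to bound $\|\nabla W_x\|_{m+1/2}$. We use a version of the positivity estimate of \cite{GN}. Let $\chi(x)$ be a cut-off at scale $\lambda$, supported where $x\simeq\lambda$ and $x>x_2+\vartheta R/3$. With $L^2$ norms over its support, put
\[
N=\|\nabla^2W\|+\lambda^{-\frac12}\|\nabla W\|+\lambda^{\frac12}\|(F,\nabla f)\|.
\]
Choose $P^*=\chi^2P_x$. By Step 3 with $a=m$, we have $q^*\in H_0^2$ and $\psi^*\in H^2\cap H_0^1$. So we may test \eqref{weak} with $(q^*,\mu^*)$, and \eqref{id} holds by density.

Apart from $\mathsf C\Delta P\cdot\Delta P^*$, each term containing $\Delta P^*$ has one of the factors
\[
2\nabla u\cdot\nabla q+q\Delta u,\qquad2\nabla h\cdot\nabla q+q\Delta h,\qquad g\phi_y-v\psi_y,\qquad f,
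\]
multiplied by a smooth function of $(u,h)$. These products vanish on the wall, and their gradients are $O(\lambda^{-1/2}N)$ in $L^2$. One integration by parts therefore gives
\[
\int A\nabla P_x\cdot\nabla P^*+\mathsf C\Delta P\cdot\Delta P^*=O(\lambda^{-\frac12}N\|\nabla P^*\|).
\]
The second integral equals
\[
\int-\tfrac12(\chi^2\mathsf C)_x\Delta P\cdot\Delta P+\mathsf C\Delta P\cdot\big(2(\chi^2)'P_{xx}+(\chi^2)''P_x\big)=O(\lambda^{-1}N^2).
\]
In case (i), $A$ is uniformly positive. Also $\lambda^{-1}\|P_x\|\ls\lambda^{-1/2}N$. Hence $\|\chi\nabla P_x\|\ls\lambda^{-1/2}N$, and the same bound holds for $\chi\nabla W_x$. Multiply by $\lambda^{m+1/2}$ and sum the squares over dyadic $\lambda$. Then \eqref{ell} with $a=m+\frac12$ completes the proof.\qed

\section{The nonlinear problem: Proof of Theorem \ref{main}}
Take $m=\frac34-\iota-\frac\delta2$. Extend $(F_s,f_s)$ to $\Omega_1$ by even reflection in $x=R$. By Lemma \ref{res},
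\begin{equation}\label{src}
\|(F_s,f_s)\|_{\mathcal Y}^2\ls\int_{x_1}^\infty x^{2m+2\iota-\frac52}\,dx\ls R^{-\delta}.
\end{equation}

\begin{lemma}\label{sup}
For $W\in\mathcal Z$,
\[
x^\iota|W_x|+|W_y|\ls x^{-m}\sqrt{\log x}\,\|W\|_{\mathcal Z}.
\]
In case {\rm(i)} we also have $|W_y|\ls x^{-m-\frac14}\|W\|_{\mathcal Z}$.
\end{lemma}
\begin{proof}
On the strip $[\lambda,2\lambda]\times\R_+$,
\begin{align*}
\|F\|_{L^\infty}&\ls\sqrt{\log\lambda}\,\big(\lambda^{-1}\|F\|_{L^2}+\|\nabla F\|_{L^2}+\|\nabla^2F\|_{L^2}\big),\\
\|F\|_{L^\infty}&\ls\lambda^{-\frac34}\|F\|_{L^2}+\lambda^{\frac14}\|(F_x,F_{yy})\|_{L^2}.
\end{align*}
Both follow by extension to $\R^2$ and the Cauchy--Schwarz inequality in Fourier variables. The first, a form of the Brezis--Gallou\"et inequality \cite{BG}, uses $\int(\lambda^{-2}+|\xi|^2+|\xi|^4)^{-1}d\xi\ls\log\lambda$. The second uses $\int(1+\xi_1^2+\xi_2^4)^{-1}d\xi<\infty$ after parabolic rescaling. Apply the first to $W_x$ and $W_y$, and the second to $W_y$.
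\end{proof}

For $(\Phi,\Psi)=(\Phi_s,\Psi_s)+W$, equation \eqref{N} reads
\[
LW=\big(\nabla\cdot(F(W)-F_s),\ f(W)-f_s\big),
\]
where
\[
F(W)=\phi_y\nabla\phi_x-\phi_x\nabla\phi_y-\psi_y\nabla\psi_x+\psi_x\nabla\psi_y,\qquad f(W)=\{\phi,\psi\}.
\]
The function $f(W)$ vanishes on the wall, and
\[
|F(W)|+|\nabla f(W)|\ls|W_y||\nabla W_x|+|W_x||\nabla^2W|,\qquad|f(W)|\ls|W_x||W_y|.
\]
Let $\chi(x)$ be a cut-off at scale $R$, supported in $x>x_3$ and equal to $1$ for $x\ge R$. Put $Q(W)=\chi\,(F(W),f(W))$. By Lemma \ref{sup},
\begin{align*}
\|Q(W)\|_{\mathcal Y}&\ls\big(\|x^{\frac12-\iota}W_y\|_{L^\infty}+\|x^{\frac12}W_x\|_{L^\infty}\big)\|W\|_{\mathcal Z}\\
&\ls R^{-\frac14+\frac\delta2}\sqrt{\log R}\,\|W\|_{\mathcal Z}^2.
\end{align*}
The associated bilinear map obeys the same bound. By Theorem \ref{lin} and \eqref{src}, for large $R$ the map
\[
W\mapsto\mathcal G\big(Q(W)-(F_s,f_s)\big)
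\]
is a contraction on a ball of radius $CR^{-\delta/2}$ in $\mathcal Z$. Its fixed point gives a solution of \eqref{N} in $\Omega_4$ with the required wall conditions. Elliptic regularity makes it smooth for $x>R$, and $\nabla W\in H^2_{\rm loc}$ is continuous up to $x=R$.

By the definition of $\Phi_s$ and $\Psi_s$,
\begin{align*}
(v,g)&=(v_p,g_p)+(1,\sigma)(D_x-d')+O(x^{-1}),\\
(u,h)&=(u_p,h_p)-(1,\sigma)D_y+O(x^{\iota-1}).
\end{align*}
Lemma \ref{sup} gives $|W_x|\ls x^{-3/4+\delta}$ in both cases. It gives $|W_y|\ls R^{-\delta/2}x^{-1/2+\delta/2}$ in case (i), and $|W_y|\ls x^{-3/4+\delta}$ in case (ii). Returning to $X=\eps x$ and $Y=\eps y$, we obtain \eqref{est1}--\eqref{est3}.\qed

\appendix
\section{The insulating boundary condition}\label{appA}
\begin{proof}[Proof of Proposition \ref{rigid}]
Write $\mathbf B=(\Psi_Y,-\Psi_X)$. The induction equation says that $\kappa\eps\Delta\Psi-\mathbf U\cdot\nabla\Psi$ is constant. Integrate this against a fixed bump function translated to the given discs. There $\nabla\Psi\to(0,\sigma)$ and $\mathbf U\cdot\nabla\Psi\to0$, so the constant is zero.

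Normalize $\Psi=0$ on the segment where $\mathbf B=0$. Its extension by zero across the segment lies in $H^2_{\rm loc}$ and satisfies $|\Delta\Psi|\le C|\nabla\Psi|$ locally. A solution of this inequality that vanishes on an open set vanishes throughout a connected domain \cite[Ch.~VIII]{H}. Hence $\Psi\equiv0$.
\end{proof}

\section{The Hardy inequalities and the Oseen operator}
Let $F|_{y=0}=0$, and let $\omega(y)>0$ be nonincreasing. The classical Hardy inequality and the bound $1/u\ls1+\sqrt x/y$ give
\begin{gather}
\|\omega F/y\|_{L^2_y}\le2\|\omega F_y\|_{L^2_y},\label{H1}\\
\|F/u\|_a\ls\|F\|_a+\|F_y\|_{a+\frac12}.\label{H2}
\end{gather}
For any $F$ with compact support in $x$, and $a\ne\frac12$,
\begin{equation}\label{H3}
\|F\|_{a-1}\le|a-\tfrac12|^{-1}\|F_x\|_a.
\end{equation}
For $a>\frac12$ it is enough that $F\to0$ as $x\to\infty$.

\begin{lemma}\label{oseen}
Let $0<m<1$ and $|\sigma|<1$. For every matrix field $\mathbf F$ on $\Omega_1$ with $\|\mathbf F\|_{m+1/2}<\infty$, there is $W$ such that $W|_{y=0}=0$, $[W]_m\ls\|\mathbf F\|_{m+1/2}$, and
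\[
\int\big((\mathsf M\p_x-\mathsf N\Delta)\nabla W-\mathbf F\big)\cdot\nabla T=0\qquad\text{for all }T\in C_c^\infty(\Omega_1;\R^2).
\]
\end{lemma}
\begin{proof}
Diagonalize the positive definite matrix $\mathsf N^{-1/2}\mathsf M\mathsf N^{-1/2}$. This reduces the problem to the scalar equation $(c\p_x-\Delta)\Delta w=\nabla\cdot(F_1,F_2)$, with $c>0$. In this proof $\|f\|=\|x^{m+1/2}f\|_{L^2_x}$, and a prime denotes $\p_x$.

For real $\alpha\ne0$, the operator $\p_x+\alpha$ has a right inverse $I_\alpha$ on $(0,\infty)$ with
\begin{equation}\label{I}
\|(I_\alpha f)'\|+\|(|\alpha|+x^{-1})I_\alpha f\|\ls\|f\|.
\end{equation}
By scaling it suffices to treat $\alpha=\pm1$. Take $I_1f=\int_1^xe^{s-x}f(s)\,ds$ and $I_{-1}f=-\int_x^\infty e^{x-s}f(s)\,ds$. Then use Young's inequality for $x\ge1$, and \eqref{H3} with $a=m+\frac12$ for $x\le1$.

Extend $F_1,F_2$ by zero to $x>0$. Take the sine transform in $y$ of $w$ and $F_1$, and the cosine transform of $F_2$, with frequency $\ell>0$. The function
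\[
p=\tfrac12I_\ell(F_1+F_2)+\tfrac12I_{-\ell}(F_1-F_2)
\]
solves $p''-\ell^2p=F_1'-\ell F_2$, and $\|(p',\ell p,p/x)\|\ls\|\mathbf F\|$. It remains to solve, on $x>1$,
\[
cw'-w''+\ell^2w=(\alpha+c-\p_x)(\p_x+\alpha)w=p.
\]
Here $\alpha>0$ is defined by $\alpha(\alpha+c)=\ell^2$, so that $\alpha\simeq\ell^2/\langle\ell\rangle$. Put
\[
p_1=\int_0^\infty e^{-(\alpha+c)s}p(x+s)\,ds,\qquad w=I_\alpha(\mathbf 1_{x>1}p_1).
\]
On $x>1$ we have $\langle\ell\rangle\|(p_1',\ell p_1,p_1/x)\|\ls\|\mathbf F\|$. So \eqref{I} bounds $\ell\langle\ell\rangle w'$, $\ell^3w$ and $\ell w/x$. The identity $w'=p_1-\alpha w$ and its derivative bound $w'/x$ and $\langle\ell\rangle w''$. Finally, $w'''=cw''+\ell^2w'-p'$, and $\ell^2x^{-1/2}\le\ell^3+\ell/x$. Plancherel's theorem gives the estimate.
\end{proof}

\section{Unique continuation from infinity}
\begin{lemma}\label{carl}
Let $0<m<1$, $\eta_0>0$ and $\bar m(t)=m+\frac m4\tanh\frac{mt}4$. Let $\K(t,\eta)$ be a smooth, bounded, uniformly positive symmetric matrix on $\R\times[\eta_0,\infty)$, with $|\K_t|+|\K_\eta|+|\K_{\eta\eta}|\ls\eta^{-5}$. Put
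\[
\cP=\p_t-\tfrac\eta2\p_\eta+\bar m-\tfrac14+\p_\eta\K\p_\eta.
\]
Suppose that $\omega=|\Sigma|+|\Sigma_\eta|$ lies in $L^2(\R\times(\eta_0,\infty))$, and that
\[
|\cP\Sigma|\ls\eta^{-4}\omega+\int_\eta^\infty s^{-4}\omega(t,s)\,ds.
\]
Then $\Sigma=0$.
\end{lemma}
\begin{proof}
{\bf Step 1. The weight.} A prime denotes $\p_\eta$. Fix $\eta_1>\eta_0$ and put $c=m/2$. Take $\Lambda$ large, then $\tau$ large depending on $\Lambda$, and let $L=\tau^4$. Define
\[
\beta=\tau e^{-\Lambda/\eta}(1+\eta/L)^{-1-c},\qquad\varphi=\int_{\eta_1}^\eta\beta.
\]
Then $\varphi$ is increasing and bounded, $\beta\le\tau$, and
\[
\beta'\ge(\Lambda\eta^{-2}-2/L)\beta,\qquad(\eta\beta)'\ge-c\beta,\qquad\eta|\beta'|+\eta^2|\beta''|\le C_\Lambda\beta.
\]
We claim that, with $C$ independent of $\Lambda$ and $\tau$,
\begin{equation}\label{C}
\Lambda\int\eta^{-2}e^{2\varphi}(|F|^2+|F'|^2)\le C\int e^{2\varphi}|\cP F|^2\qquad\text{for }F\in C_c^\infty(\{\eta>\eta_0\}).
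\end{equation}

{\bf Step 2. Proof of \eqref{C}.} Let $Z=e^\varphi F$. Then $e^\varphi\cP F=\cP_+Z+\cP_-Z$, with symmetric and antisymmetric parts
\begin{align*}
\cP_+Z&=(\K Z')'+\mathsf VZ,&\mathsf V&=\beta^2\K+\tfrac12\eta\beta+\bar m,\\
\cP_-Z&=Z_t-\mathsf bZ'-\tfrac12\mathsf b'Z,&\mathsf b&=\tfrac\eta2+2\beta\K.
\end{align*}
The matrices $\K,\mathsf V,\mathsf b$ commute, so integration by parts gives
\begin{align*}
2(\cP_+Z,\cP_-Z)={}&\int(\K+4\beta'\K^2)Z'\cdot Z'\\
&+\int\big[\big(2\beta\beta'\K+\tfrac12(\eta\beta)'\big)\mathsf b-\bar m_t\big]Z\cdot Z+\mathcal R.
\end{align*}
Here $\mathcal R$ collects the terms with a derivative of $\K$ and the term $2\K Z'\cdot(\beta\K)''Z$. It satisfies
\[
|\mathcal R|\le\int C\eta^{-4}(1+\beta)(|Z'|^2+\beta^2|Z|^2)+C_\Lambda\eta^{-2}\beta|Z||Z'|.
\]
We add the inequality
\[
\|\cP_+Z\|^2\ge c(\cP_+Z,Z)-\tfrac{c^2}4\|Z\|^2=\int c\mathsf VZ\cdot Z-c\K Z'\cdot Z'-\tfrac{c^2}4|Z|^2.
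\]
Observe that
\[
c\mathsf V+\tfrac12(\eta\beta)'\mathsf b-\bar m_t-\tfrac{c^2}4\ge\tfrac c4\eta\beta+\tfrac{m^2}4.
\]
The part $-2\beta/L$ of $\beta'$ costs at most $C\tau^{-1}(|Z'|^2+(1+\eta\beta)|Z|^2)$, which is absorbed. Hence, for some $c_1>0$ independent of $\Lambda$ and $\tau$,
\[
\|e^\varphi\cP F\|^2\ge c_1\int\Big[|Z|^2+|Z'|^2+\Lambda\eta^{-2}\beta(|Z'|^2+\beta^2|Z|^2)\Big]-|\mathcal R|.
\]
For $\eta\le L$, the quantity $\beta\ge\frac14\tau e^{-\Lambda/\eta_0}$ is large. There the term with $\Lambda$ absorbs $\mathcal R$ and dominates the left side of \eqref{C}. For $\eta\ge L$ we have $\eta^{-2}(1+\beta)^3\ls\tau^{-5}$, and the term $|Z|^2+|Z'|^2$ does both. This proves \eqref{C}.

{\bf Step 3. Conclusion.} Since $\varphi$ is bounded, truncation and mollification extend \eqref{C} to $F=\chi(\eta)\Sigma$, where $\chi=0$ near $\eta_0$ and $\chi=1$ for $\eta\ge\eta_1$. Since $\varphi$ is increasing, for $\eta\ge\eta_1$ we have
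\[
e^{\varphi(\eta)}\int_\eta^\infty s^{-4}\omega\,ds\le\eta^{-\frac52}\|s^{-1}e^\varphi\omega\|_{L^2(\eta_1,\infty)}.
\]
So, for large $\Lambda$, the part $\eta>\eta_1$ of the right side of \eqref{C} is absorbed. On the remaining part $\varphi\le0$. Thus $\int_{\eta>\eta_1}\eta^{-2}e^{2\varphi}|\Sigma|^2\le C$, uniformly in $\tau$. Letting $\tau\to\infty$ gives $\Sigma=0$ for $\eta>\eta_1$, and $\eta_1>\eta_0$ was arbitrary.
\end{proof}

\end{document}
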